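\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
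\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Arbitrarily many locally trivial zero-cycles on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over any number field, the local-global principle for rational equivalence of zero-cycles fails on K3 surfaces, and that the failure is unbounded even among the forms of a single surface. Our cycles lie on the surfaces $dz^2=a(t^4-1)-(t^2-1)^2w^4$ and are pulled back from Ch\^atelet surfaces. We deduce that the mod $4$ cycle class map for zero-cycles on a K3 surface over $\Q$ can have arbitrarily large kernel.
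\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A zero-cycle on a smooth projective variety $X$ over a number field $F$ is \emph{locally trivial} if it is rationally equivalent to zero over every completion $F_v$. The classes of such cycles form the group
\[
\Sha_0(X)=\ker\Bigl(\CH_0(X)\longrightarrow\prod_v \CH_0(X_{F_v})\Bigr),
\]
and the local-global principle for rational equivalence says that $\Sha_0(X)=0$. It holds for curves, because the Picard group injects into the Picard group over any larger field. The problem of describing $\Sha_0(X)$ for surfaces goes back to Bloch and to Colliot-Th\'el\`ene and Sansuc \cite{bloch,cts}. If $X$ is a geometrically rational surface, then $\Sha_0(X)$ embeds in the Tate-Shafarevich group $\Sha^1(F,S)$ of the N\'eron-Severi torus $S$ of $X$ \cite{ct83}. Its order is therefore bounded in terms of the second Betti number of $X$.

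The next simply connected surfaces to consider are the K3 surfaces. The \emph{image} of their local-global map is conjecturally controlled by the Brauer group modulo constants, and the order of this group is bounded as $X$ runs over the $F$-forms of a given K3 surface \cite{os}. The order of $\Sha^1(F,S)$ is bounded too. This raises the question whether the \emph{kernel} $\Sha_0(X)$ is trivial, or at least obeys a similar bound. As far as we know, neither alternative had been decided.

\subsection{Results}
We answer both parts of the question in the negative. For non-zero integers $a$ and $d$, let $X_{a,d}$ be the K3 surface over $\Q$ which is birational to
\begin{equation}\label{eq:X}
dz^2=a(t^4-1)-(t^2-1)^2w^4 .
\end{equation}
Each $X_{a,d}$ has the rational point $(t,w,z)=(1,0,0)$, and they are all isomorphic over $\Qbar$.

\begin{theorem}\label{thm:explicit}
Let $a$ be a non-zero integer, and let $d=q_1\cdots q_r$ be a product of distinct primes such that:
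\begin{enumerate}
\item $q_j\equiv 1\pmod 4$, for all $j$;
\item $\bigl(\frac{q_j}{q_k}\bigr)=1$, for all $j\neq k$;
\item every prime dividing $2a$ is inert in $\Q(\sqrt d)$.
\end{enumerate}
Put $X=X_{a,d}$, and let $F$ be a number field. Suppose that for $m\geq 2$ of the indices $j$ we have $\bigl(\frac{a}{q_j}\bigr)=-1$ and $F$ has a place with completion $\Q_{q_j}$. Then $\Sha_0(X_F)$ contains a subgroup
\[
B\simeq(\Z/2\Z)^{m-2}\qquad\text{with}\qquad B\cap 4\CH_0(X_F)=0 .
\]
\end{theorem}

\begin{remark}
The quotient of $X$ by $w\mapsto -w$ is birational to the Ch\^atelet surface $y^2+dz^2=a(t^4-1)$. Each of our generators of $B$ is the difference of the fibres of this double cover above two $F$-rational points.
\end{remark}

\begin{example}
The primes $5$, $29$ and $109$ are $5$ modulo $8$ and are squares modulo one another. Hence the K3 surface
\[
5\cdot 29\cdot 109\, z^2=2(t^4-1)-(t^2-1)^2w^4
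\]
carries a zero-cycle which is rationally equivalent to zero over $\mathbb{R}$ and over every $\Q_p$, but not over $\Q$.
\end{example}

Proposition \ref{prop:primes} shows that the hypotheses can be met for any $F$, with $m$ as large as we please. This gives our main result.

\begin{theorem}\label{thm:main}
For every number field $F$ and every integer $n\geq 1$, there is a K3 surface $X$ over $\Q$, isomorphic to $X_{1,1}$ over $\Qbar$, such that $\#\Sha_0(X_F)[2]\geq 2^n$.
\end{theorem}

In particular, the N\'eron-Severi torus does not control $\Sha_0$ for K3 surfaces. In fact, many of our cycles are invisible to \'etale cohomology with finite coefficients.

\begin{corollary}\label{cor:cyclemap}
For every number field $F$ and every $n\geq1$, there is a K3 surface $X$ over $F$ with a rational point, and a subgroup $(\Z/2\Z)^n\subset\CH_0(X)$ which injects into $\CH_0(X)/4$ but maps to zero in $H^4_{\textup{\'et}}(X,\mu_N^{\otimes 2})$ for every $N\geq 1$.
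\end{corollary}

These results are lower bounds, and they concern only the prime $2$. We do not prove that $\Sha_0(X)$ is finite for any of our surfaces.

\subsection{Previous work}
For geometrically rational surfaces, Colliot-Th\'el\`ene and Sansuc \cite{cts} conjectured that $\Sha_0(X)\simeq\Sha^1(F,S)$, and Salberger \cite{salberger} proved this for conic bundles over the projective line. Suresh \cite{suresh} found a conic bundle over an elliptic curve for which $\Sha_0$ is non-zero although the expected Galois cohomology group vanishes. Parimala and Suresh \cite{ps} had shown earlier that the mod $2$ cycle class map need not be injective for conic bundles over curves over $p$-adic fields. All of these surfaces have geometric genus zero.

For K3 surfaces over number fields, Ieronymou \cite{ieronymou} and Balestrieri and Newton \cite{bn} relate the Brauer-Manin obstruction for zero-cycles to that for rational points. Gazaki and Love \cite{gl} study the local Chow groups of geometrically Kummer surfaces and weak approximation for their zero-cycles. These works concern the image of the local-global map. Esnault and Wittenberg \cite{ew} prove injectivity results for the cycle class map over local and strictly local fields, including one for semistable K3 surfaces over $\mathbb{C}((t))$. We know of no earlier proof that $\Sha_0$ is unbounded among the forms of one surface, of any type, over a fixed number field.

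\subsection{Approach}
It is hard to prove directly that a cycle on a K3 surface is trivial over a local field, since the local Chow groups are uncountable. So we start on a Ch\^atelet surface, where there are many global cycles with prescribed local classes, and we pass to a double cover which kills these local classes. We use primes that are squares modulo one another, together with an integer that is a non-square modulo each of them, and we get local triviality from explicit torsion classes. Devices of this kind are used for Tate-Shafarevich groups of abelian varieties by Cassels \cite{cassels} and by Flynn and Shnidman \cite{fs}.

To see that the cycles survive globally, we intersect their closures with a divisor defined over $\Q(\sqrt d)$. This produces an ideal class, as in the class pairing of Mazur and Tate \cite{mt}. It is not an invariant of rational equivalence, because curves on the special fibres contribute to it; the importance of these curves for zero-cycles is familiar from the work of Mildenhall \cite{mildenhall} and of Langer and Saito \cite{ls}. Our main point is that, on the surfaces \eqref{eq:X}, their contribution is even at \emph{every} split prime, including the primes where the Picard number jumps. What remains is an invariant modulo fourth powers, and the narrow class group of $\Q(\sqrt d)$ has large $4$-rank. We phrase the argument in terms of valuations and Hilbert symbols, so that no facts about class groups are needed.

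\subsection{Outline of proof}
Section \ref{sec:covers} introduces the double cover and shows that it kills the relevant local classes. In Section \ref{sec:curves} we prove the parity statement for curves modulo $p$. If $p\equiv 3\pmod 4$, it follows from the action of Frobenius. If $p\equiv 1\pmod 4$, it comes down to the fact that an ordinary elliptic curve with complex multiplication by $\Z[i]$ is not isogenous to one with complex multiplication by $\Z[\sqrt{-2}]$. Section \ref{sec:reciprocity} converts this into a criterion for a cycle to be non-zero. We prove Theorem \ref{thm:explicit} in Section \ref{sec:many}, and we deduce Theorem \ref{thm:main} and Corollary \ref{cor:cyclemap} in Section \ref{sec:main}.

\section{Double covers of Ch\^atelet surfaces}\label{sec:covers}

\subsection{A special family of surfaces}
Let $a$ and $d$ be non-zero integers, and put $R=\Z[1/2ad]$. Let $\cV$ and $\cW$ be the double covers of $\PP^1_R\times\PP^1_R$ with affine equations
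\begin{align*}
\cV\colon\quad dz^2&=a(t^4-1)-(t^2-1)^2w^4,\\
\cW\colon\quad dz^2&=a(t^4-1)-(t^2-1)^2u^2.
\end{align*}
Here the right hand sides are homogenized to bidegrees $(4,4)$ and $(4,2)$ respectively. Both schemes are projective and flat over $R$, and $u=w^2$ defines a finite flat morphism
\[
\pi\colon\cV\longrightarrow\cW
\]
of degree $2$. Write $V$ and $W$ for the fibres over $\Q$.

Over any field in which $2ad\neq0$, the branch curve of $\cV$ is the union of the lines $t=\pm1$ and the curve $w^4=a(t^2+1)/(t^2-1)$. The latter is smooth, since the zeros and poles of the right hand side are simple. It meets each of the two lines only at $w=\infty$, with multiplicity $4$. So every geometric fibre of $\cV$ is a normal integral surface whose only singularities are two points of type $A_7$, at $(t,w)=(\pm1,\infty)$. In the same way, the fibres of $\cW$ are singular only at the images of these two points.

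Let $X$ and $Y$ be the minimal resolutions of $V$ and $W$. Since $V$ is branched along a curve of bidegree $(4,4)$ with simple singularities, $X=X_{a,d}$ is a K3 surface. Let
\[
c=t^2+1,
\]
and let $U\subset W$ be the open set of smooth points at which $c$ is regular and invertible. We regard $U$ and $\pi^{-1}(U)$ as open subsets of $Y$ and $X$.

The rational map $X\dashrightarrow Y$ becomes a morphism on a smooth blow-up of $X$. Pulling back to this blow-up and pushing forward to $X$ gives a homomorphism
\[
\pi^*\colon\CH_0(Y_k)\longrightarrow\CH_0(X_k)
\]
for every field $k\supset\Q$. On cycles supported in the smooth locus of $W_k$, it is the flat pull-back by $\pi$. It commutes with extension of $k$, and with the norm for a finite extension.

Put $P_0=(1,0,0)\in U(\Q)$. If $k$ contains a square root $i$ of $-1$, put $Q=(i,0,0)$. This is a smooth point of $W_k$.

\begin{lemma}\label{lem:killed}
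If $i\in k$, then $\pi^*(Q-P_0)=0$ in $\CH_0(X_k)$.
\end{lemma}

\begin{proof}
Both points lie on the branch curve $u=0$ of $\pi$, so the pull-back is the cycle $2(i,0,0)-2(1,0,0)$. This is the divisor of $(t-i)/(t-1)$ on the complete curve $w=0$, which has equation $dz^2=a(t^4-1)$ and lies in the smooth locus of $V_k$.
\end{proof}

\subsection{The arithmetic of $Y$}\label{subsec:chatelet}
The substitution $y=(t^2-1)u$ shows that $Y$ is a smooth projective model of the Ch\^atelet surface
\begin{equation}\label{eq:chatelet}
y^2+dz^2=a(t^2-1)(t^2+1).
\end{equation}
It becomes rational over $\Q(\sqrt{-d})$. By restriction and norm, the degree zero part of $\CH_0(Y_k)$ is therefore killed by $2$, for every field $k\supset\Q$. We also use the following known results, in which $F$ is any number field.

\begin{enumerate}
\item[(C1)] The set $Y(F)$ is dense in the set of adelic points of $Y_F$ which are orthogonal to $\Br(Y_F)$ \cite[Thm.~8.11]{ctssd}.
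\item[(C2)] The group $\Br(Y_F)/\Br(F)$ is isomorphic to a subgroup of $(\Z/2\Z)^2$ \cite[\S7.1]{skorobogatov}.
\item[(C3)] For all but finitely many places $v$ of $F$, the degree zero part of $\CH_0(Y_{F_v})$ is trivial \cite[Thm.~A]{ct83}.
\item[(C4)] For every place $v$, the $R$-equivalence classes in $Y(F_v)$ are open \cite[Cor.~1.5]{kollar}. In particular, the map $Y(F_v)\to\CH_0(Y_{F_v})$ is locally constant.
\end{enumerate}

\subsection{A divisor over $\Q(\sqrt d)$}\label{subsec:divisor}
From here to the end of Section \ref{sec:many}, we assume that $a$ and $d$ satisfy conditions (1)--(3) of Theorem \ref{thm:explicit}. Let $K=\Q(\sqrt d)$. We denote its non-trivial automorphism by a bar, and its norm by $\Nm$.

On the locus $t^2+1=0$, the equation of $\cW$ becomes $dz^2=-4u^2=4t^2u^2$. Over $R[\sqrt d]$, this locus is the union of
\[
\cL\colon\quad t^2+1=0,\quad \sqrt d\,z=2tu
\]
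and its conjugate $\overline{\cL}$. Since $\cW$ is smooth over $R$ along $t^2+1=0$, these are Cartier divisors. Let $\cF$ be the Cartier divisor $t=\infty$, and put $\cD=\cL-\cF$. Then
\begin{equation}\label{eq:normdiv}
\cD+\overline{\cD}=\dv(c).
\end{equation}
In particular, the divisor of $c$ on $Y$ is a norm from $K$. Hence the quaternion algebra $(d,c)$ defines a class $\cA\in\Br(Y)$.

\section{Curves on the reductions modulo $p$}\label{sec:curves}

Let $p$ be a prime which splits in $K$. By condition (3), it does not divide $2ad$. Fix a square root of $d$ in $\FF_p$ and a square root $i$ of $-1$ in $\Fbar_p$. The coordinate $t$ defines a genus one fibration $\cV_{\Fbar_p}\to\PP^1$, and the locus $w=\infty$ consists of the two sections
\[
S_\pm\colon\quad w=\infty,\quad \sqrt d\,z/w^2=\pm i(t^2-1).
\]

\begin{lemma}\label{lem:sections}
If $p\equiv1\pmod 4$, then $S_+$ and $S_-$ are the only sections of $\cV_{\Fbar_p}\to\PP^1$.
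\end{lemma}

\begin{proof}
We work over $\Fbar_p$. Any other section is a solution $w,z\in\Fbar_p(t)$ of \eqref{eq:X}. Here $w\neq0$, since $t^4-1$ is not a square. Let $C$ be the smooth projective curve with function field $\Fbar_p(t,s)$, where $s^4=(t^2+1)/(t^2-1)$, and let $\rho$ be its involution $(t,s)\mapsto(t,-s)$. Choose $b\in\Fbar_p$ with $b^4=a$. The functions
\[
x=\frac{w}{bs},\qquad y=\frac{i\sqrt d\,z}{b^2s^2(t^2-1)}
\]
define a morphism $\varphi$ from $C$ to the genus one curve $E\colon y^2=x^4-1$. We have $x\circ\rho=-x$ and $y\circ\rho=y$. Since $x\neq0$, the morphism $\varphi$ is not constant. The involution $(x,y)\mapsto(-x,y)$ of $E$ has fixed points, so it acts as $-1$ on $\Jac(E)$. Therefore $\varphi_*$ is non-zero on $(1-\rho)\Jac(C)$.

We now identify this abelian variety. Setting $\tau=t(s^4-1)$ gives $C$ the equation $\tau^2=s^8-1$. The product of $\rho$ and the hyperelliptic involution acts as $-\rho$ on $\Jac(C)$, and its invariants are generated by $s^2$ and $s\tau$. So $(1-\rho)\Jac(C)$ is isogenous to the Jacobian of $y^2=x^5-x$. After scaling the coordinates, this curve becomes
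\[
C'\colon y^2=x^5+x .
\]
For each choice of sign, the functions $x'=(x\pm1)^2/x$ and $y'=y(x\pm1)/x^2$ map $C'$ onto the elliptic curve
\[
E_\pm\colon y'^2=x'(x'^2\mp4x'+2).
\]
The pull-backs $(x\mp1)\,dx/y$ of the differentials $dx'/y'$ are linearly independent. Hence $\Jac(C')$ is isogenous to $E_+\times E_-$, and $\Jac(E)$ is isogenous to $E_+$ or to $E_-$.

The curves $E_\pm$ are isomorphic, have $j$-invariant $8000$, and have an endomorphism of square $-2$; this is the reduction of the endomorphism in \cite[Ch.~II, Prop.~2.3.1]{silverman}. On the other hand, $\Jac(E)$ has $j$-invariant $1728$. As $p\equiv1\pmod4$, it is ordinary, with endomorphism algebra $\Q(\sqrt{-1})$. This field contains no square root of $-2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:even}
For every one-cycle $Z$ on $\cV_{\FF_p}$, the intersection number $\pi^*\cD\cdot Z$ is even.
\end{proposition}

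\begin{proof}
We may compute intersection numbers over $\Fbar_p$. There $\pi^*\cD=L_++L_--\pi^*\cF$, where $L_\pm$ is the curve
\[
t=\pm i,\qquad \sqrt d\,z=\pm2iw^2 .
\]

Suppose first that $p\equiv3\pmod4$. Frobenius fixes $Z$ and exchanges $L_+$ and $L_-$, so $(L_++L_-)\cdot Z$ is even. The number $\pi^*\cF\cdot Z$ is the degree of the restriction of $Z$ to the generic fibre, which is a curve over $\FF_p(t)$. This curve maps to the conic \eqref{eq:chatelet}. The quaternion algebra $(-d,a(t^4-1))$ of the conic is not split, since its residue at $t=1$ is $-d$, which is not a square in $\FF_p$. So all closed points of the generic fibre have even degree, and $\pi^*\cF\cdot Z$ is even.

Now suppose that $p\equiv1\pmod4$. By Riemann-Roch, the Picard group of a genus one curve with a rational point is generated by its rational points. By Lemma \ref{lem:sections}, the group of Weil divisor classes of $\cV_{\Fbar_p}$ is therefore generated by $S_+$, $S_-$ and the irreducible components of the fibres. It is enough to treat these curves.

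The section $S_\pm$ meets $L_\mp$ once, transversally, and does not meet $L_\pm$. So $\pi^*\cD\cdot S_\pm=1-1=0$. A component of a fibre other than $t=\pm i$ also has intersection number $0$ with $\pi^*\cD$. Finally, the fibre $t=\pm i$ has equation $dz^2=-4w^4$ and lies in the smooth locus. It consists of $L_\pm$ and one other component $L'_\pm$, and these meet only at $w=z=0$, with multiplicity $2$. Hence $\pi^*\cD\cdot L'_\pm=2$ and $\pi^*\cD\cdot L_\pm=-2$.
\end{proof}

\section{A reciprocity law for zero-cycles}\label{sec:reciprocity}

\subsection{Invariants of a cycle}
If $\xi=\sum n_PP$ is a zero-cycle on a variety over a field $k$, and $f$ is a function which is invertible at each $P$, we write
\[
f(\xi)=\prod \Nm_{k(P)/k}\bigl(f(P)\bigr)^{n_P}\in k^* .
\]
Thus a zero-cycle $\xi$ on $\pi^{-1}(U)$ has an invariant $c(\xi)\in\Q^*$.

Let $\pp$ be a prime of $K$ above a split prime $p$. It gives an embedding $R[\sqrt d]\subset\Z_p$, so we may regard $\pi^*\cD$ as a Cartier divisor on $\cV_{\Z_p}$. A closed point $P$ of $\pi^{-1}(U)_{\Q_p}$ specializes to a point of $\cV_{\FF_p}$. Let $f$ be a local equation for $\pi^*\cD$ at that point, and put $e_\pp(P)=v_p(f(P))$, where $f(P)\in\Q_p^*$ is the norm just defined. This integer does not depend on $f$. By base change and linearity, we obtain $e_\pp(\xi)\in\Z$.

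The same definitions apply to a zero-cycle $\eta$ on $U$, using $\cD$ and $\cW$. Since $\pi_*\pi^*\eta=2\eta$, we have
\begin{equation}\label{eq:pullback}
c(\pi^*\eta)=c(\eta)^2\qquad\text{and}\qquad e_\pp(\pi^*\eta)=2e_\pp(\eta).
\end{equation}

\begin{lemma}\label{lem:reciprocity}
Let $\xi$ be a zero-cycle on $\pi^{-1}(U)$ whose class in $\CH_0(X)$ is zero. Then there is an $\alpha\in K^*$ such that $c(\xi)=\Nm(\alpha)$ and
\[
e_\pp(\xi)\equiv v_\pp(\alpha)\pmod 2
\]
for every prime $\pp$ of $K$ which is split over $\Q$.
\end{lemma}

\begin{proof}
Pushing forward from $X$ to $V$, we may write $\xi=\sum_j(\varphi_j)_*\dv(h_j)$. Here the $\varphi_j\colon\Gamma_j\to V$ are non-constant morphisms from smooth projective connected curves over $\Q$, and $h_j\in\Q(\Gamma_j)^*$. Let $\Sigma\subset V$ be a finite set of closed points containing the support of $\xi$, the images of the zeros and poles of the $h_j$, and a point of each $\varphi_j(\Gamma_j)$.

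Let $D$ be the restriction of $\pi^*\cD$ to $V_K$. As $V$ is projective, there is a $g\in K(V)^*$ such that the support of the Cartier divisor $D'=D+\dv(g)$ contains no point above $\Sigma$. Then $g$ is invertible on the support of $\xi$. Put
\[
\alpha'=\prod_j h_j(\varphi_j^*D')\in K^*\qquad\text{and}\qquad\alpha=\alpha'/g(\xi).
\]
By \eqref{eq:normdiv}, the function $cg\bar g$ has divisor $D'+\overline{D'}$. Weil reciprocity on the curves $\Gamma_j$ gives $(cg\bar g)(\xi)=\Nm(\alpha')$, and so $c(\xi)=\Nm(\alpha)$.

Now fix $\pp$, and let $\cE=\pi^*\cD+\dv(g)$ on $\cV_{\Z_p}$. Choose a regular proper flat model $\cG_j$ of $(\Gamma_j)_{\Q_p}$ over $\Z_p$, such that $\varphi_j$ extends to a morphism $\cG_j\to\cV_{\Z_p}$. Write the divisor of $h_j$ on $\cG_j$ as $H_j+Z_j$, with $H_j$ horizontal and $Z_j$ vertical. It has no horizontal component in common with $\varphi_j^*\cE$, so their intersection number is defined; we take degrees over $\FF_p$. A vertical divisor has intersection number zero with a principal divisor. Therefore
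\[
\sum_j\varphi_j^*\cE\cdot(H_j+Z_j)=v_\pp(\alpha').
\]
On the other hand, the projection formula gives
\[
\sum_j\varphi_j^*\cE\cdot H_j=e_\pp(\xi)+v_\pp(g(\xi))
\qquad\text{and}\qquad
\sum_j\varphi_j^*\cE\cdot Z_j=\pi^*\cD\cdot Z,
\]
where $Z=\sum_j(\varphi_j)_*Z_j$ is a one-cycle on $\cV_{\FF_p}$. Hence $v_\pp(\alpha)-e_\pp(\xi)=\pi^*\cD\cdot Z$, which is even by Proposition \ref{prop:even}.
\end{proof}

\subsection{A criterion for non-vanishing}
Write $(\ ,\ )_p\in\{\pm1\}$ for the Hilbert symbol over $\Q_p$.

\begin{proposition}\label{prop:criterion}
Let $\eta$ be a zero-cycle on $U$ such that $(d,c(\eta))_p=1$ for every prime $p$ which is inert in $K$. If $\pi^*\eta\in4\CH_0(X)$, then $(d,c(\eta))_{q_j}=1$ for all $j$.
\end{proposition}

\begin{proof}
Since $X$ is smooth, every class in $\CH_0(X)$ is represented by a cycle on $\pi^{-1}(U)$. So there is such a cycle $\xi'$ for which Lemma \ref{lem:reciprocity} applies to $\xi=\pi^*\eta-4\xi'$. Put $n=c(\eta)/c(\xi')^2\in\Q^*$. By \eqref{eq:pullback}, we obtain $\alpha\in K^*$ such that $\Nm(\alpha)=n^2$ and $v_\pp(\alpha)$ is even for every split $\pp$.

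By Hilbert's Theorem 90, we may write $\alpha=n\beta/\bar\beta$ with $\beta\in K^*$. Consider the rational number $n\Nm(\beta)=\alpha\bar\beta^2$. Its valuation at each split prime is even. At an inert prime $p$, the hypothesis says that $v_p(n)$ is even, and $v_p(\Nm(\beta))$ is always even. The only ramified primes are $q_1,\ldots,q_r$. So, modulo squares, $n\Nm(\beta)$ lies in the group generated by $-1$ and the $q_k$.

Conditions (1) and (2) give $(d,-1)_{q_j}=(d,q_k)_{q_j}=1$ for all $j$ and $k$. Also $(d,\Nm(\beta))_{q_j}=1$. Hence $(d,c(\eta))_{q_j}=(d,n)_{q_j}=1$.
\end{proof}

\section{Arbitrarily many locally trivial zero-cycles}\label{sec:many}

Let $F$ and $m$ be as in Theorem \ref{thm:explicit}. We number the primes so that, for $1\leq j\leq m$, we have $\bigl(\frac{a}{q_j}\bigr)=-1$ and there is a place $v_j$ of $F$ with $F_{v_j}=\Q_{q_j}$. By condition (1), this field contains a square root $i$ of $-1$. Let $Q_j=(i,0,0)\in Y(F_{v_j})$. Recall the Brauer class $\cA=(d,c)$ from Section \ref{subsec:divisor}.

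\begin{lemma}\label{lem:evaluate}
For $1\leq j\leq m$, we have $\cA(Q_j)\neq\cA(P_0)$ in $\Br(F_{v_j})$.
\end{lemma}

\begin{proof}
Clearly $\cA(P_0)=(d,2)$. Since $-1$ is a square in $F_{v_j}$, equation \eqref{eq:chatelet} shows that $\cA=(d,a(t^2-1))$ over this field. So $\cA(Q_j)=(d,2a)$. The two values differ, because $(d,a)_{q_j}=\bigl(\frac{a}{q_j}\bigr)=-1$.
\end{proof}

We identify the subsets of $\{1,\ldots,m\}$ with the elements of $\FF_2^m$.

\begin{proposition}\label{prop:points}
There is a subspace $\mathcal I\subset\FF_2^m$ of dimension $m-2$ with the following property. For each $I\in\mathcal I$, there is a point $P_I\in U(F)$ which is rationally equivalent to $Q_j$ on $Y_{F_{v_j}}$ for each $j\in I$, and to $P_0$ on $Y_{F_v}$ for every other place $v$.
\end{proposition}

\begin{proof}
For $I\in\FF_2^m$, consider the adelic point whose component is $Q_j$ at $v_j$ for $j\in I$, and $P_0$ at all other places. Since $P_0$ is a global point, the Brauer-Manin pairing of this adelic point with a class $\mathcal B\in\Br(Y_F)$ is
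\[
\sum_{j\in I}\operatorname{inv}_{v_j}\bigl(\mathcal B(Q_j)-\mathcal B(P_0)\bigr).
\]
By (C2), this defines a linear map from $\FF_2^m$ to an $\FF_2$-vector space of dimension at most $2$. Let $\mathcal I$ be a subspace of its kernel of dimension $m-2$.

Let $T$ be a finite set of places containing the $v_j$ and the exceptions in (C3). For $I\in\mathcal I$, we use (C1) to approximate the adelic point at the places of $T$ by a point $P_I\in Y(F)$. We may take $P_I\in U(F)$, because the Brauer-Manin set is open and $U(F_v)$ is dense in $Y(F_v)$. The required equivalences hold at the places of $T$ by (C4), and at the other places by (C3).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:explicit}$]
Let $I_1,\ldots,I_{m-2}$ be a basis of $\mathcal I$, and put $\eta_k=P_{I_k}-P_0$. Let $B\subset\CH_0(X_F)$ be the subgroup generated by the classes $\pi^*\eta_k$. It is killed by $2$, since the classes $\eta_k\in\CH_0(Y_F)$ are. Over each completion of $F$, the class of $\eta_k$ is either $0$ or $Q_j-P_0$. So $B\subset\Sha_0(X_F)$, by Lemma \ref{lem:killed}.

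Let $\eta'$ be the sum of a non-empty subset of the $\eta_k$. It remains to show that $\pi^*\eta'\notin4\CH_0(X_F)$. Let $I\neq\emptyset$ be the sum of the corresponding $I_k$. Evaluation of $\cA$ respects rational equivalence. So by Lemma \ref{lem:evaluate}, the Hilbert symbol $(d,c(\eta'))_v$ is $-1$ when $v=v_j$ with $j\in I$, and is $1$ at every other place of $F$.

Let $\eta$ be the push-forward of $\eta'$ along $U_F\to U$. Then $c(\eta)=\Nm_{F/\Q}(c(\eta'))$, so that
\[
(d,c(\eta))_p=\prod_{v\mid p}(d,c(\eta'))_v=
\begin{cases}
-1&\text{if $p=q_j$ for some $j\in I$,}\\
\phantom{-}1&\text{otherwise.}
\end{cases}
\]
Proposition \ref{prop:criterion} now shows that $\pi^*\eta\notin4\CH_0(X)$. As $\pi^*\eta$ is the image of $\pi^*\eta'$ under the norm $\CH_0(X_F)\to\CH_0(X)$, we conclude that $\pi^*\eta'\notin4\CH_0(X_F)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

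It remains to find suitable integers $a$ and $d$.

\begin{proposition}\label{prop:primes}
For every number field $F$ and every $m\geq2$, there are integers $a$ and $d$ satisfying the hypotheses of Theorem $\ref{thm:explicit}$.
\end{proposition}

\begin{proof}
Let $a$ be an odd prime which is unramified in $F$, and let $F'$ be the Galois closure of $F(\zeta_8)$ over $\Q$. We choose distinct primes $q_1,\ldots,q_m$, different from $a$, one at a time. The field $F_j=F'(\sqrt{q_1},\ldots,\sqrt{q_{j-1}})$ is Galois over $\Q$ and unramified at $a$, so it does not contain $\sqrt a$. By the Chebotarev density theorem, we may take $q_j$ to be completely split in $F_j$ and inert in $\Q(\sqrt a)$. These primes are $1$ modulo $8$, and by quadratic reciprocity they are squares modulo one another.

By Dirichlet's theorem, there is a further prime $q_{m+1}$ with
\[
q_{m+1}\equiv5\pmod 8,\qquad q_{m+1}\equiv1\pmod{q_1\cdots q_m},\qquad\Bigl(\frac{q_1\cdots q_{m+1}}{a}\Bigr)=-1 .
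\]
Put $d=q_1\cdots q_{m+1}$. Conditions (1) and (2) hold by construction. Condition (3) holds because $d\equiv5\pmod8$ and $d$ is not a square modulo $a$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Apply Theorem \ref{thm:explicit} and Proposition \ref{prop:primes} with $m=n+2$. Scaling $w$ and $z$ gives an isomorphism between $X_{a,d}$ and $X_{1,1}$ over $\Qbar$.
\end{proof}

For the corollary, we show that the cohomological analogue of $\Sha_0$ is small.

\begin{lemma}\label{lem:bounded}
There is an absolute constant $\kappa$ with the following property. Let $X$ be a K3 surface with a rational point over a number field $F$, and let $N$ be a power of $2$. Then the kernel of
\[
H^4_{\textup{\'et}}(X,\mu_N^{\otimes2})\longrightarrow\prod_vH^4_{\textup{\'et}}(X_{F_v},\mu_N^{\otimes2})
\]
is generated by at most $\kappa$ elements.
\end{lemma}

\begin{proof}
The odd degree cohomology of $X_{\overline F}$ vanishes, and $M=H^2_{\textup{\'et}}(X_{\overline F},\mu_N^{\otimes2})$ is free of rank $22$ over $\Z/N\Z$. The rational point splits off the cohomology in degrees $0$ and $4$. So for every extension $k$ of $F$ there is a natural decomposition
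\[
H^4_{\textup{\'et}}(X_k,\mu_N^{\otimes2})\simeq H^4(k,\mu_N^{\otimes2})\oplus H^2(k,M)\oplus\Z/N\Z .
\]
By the theorems of Poitou and Tate \cite[Ch.~I, Thm.~4.10]{milne}, the localization map is injective on the first summand, and its kernel on the second is dual to $\Sha^1(F,M')$, where $M'=\Hom(M,\mu_N)$.

By the Chebotarev density theorem, $\Sha^1(F,M')$ is contained in $H^1(G,M')$, where $G\subset\GL_{22}(\Z/N\Z)$ is the image of Galois. The compact $2$-adic analytic group $\GL_{22}(\Z_2)$ has finite rank, that is, there is an integer $\gamma$ such that each of its closed subgroups is topologically generated by $\gamma$ elements \cite[Thms.~3.8 and 5.2]{ddms}. So $G$ is generated by $\gamma$ elements. A cocycle is determined by its values on generators, so $\Sha^1(F,M')$ is a subquotient of $(\Z/N\Z)^{22\gamma}$. We may take $\kappa=22\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:cyclemap}$]
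Apply Theorem \ref{thm:explicit} and Proposition \ref{prop:primes} with $m=n+\kappa+2$. For $k\geq1$, let $B_k\subset B$ be the kernel of the cycle class map modulo $2^k$. The elements of $B$ are locally trivial, so Lemma \ref{lem:bounded} gives $\dim_{\FF_2}B_k\geq n$. The subgroups $B_k$ decrease with $k$, so their intersection also has dimension at least $n$. Since it is killed by $2$, this intersection has trivial cycle class modulo every $N$. It injects into $\CH_0(X_F)/4$ by Theorem \ref{thm:explicit}.
\end{proof}

\end{document}
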